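\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\newtheorem{result}{Result}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}
\title{Relativistic Gas: an Exact Lorentz-invariant Distribution\\ that Determines the Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2022, Curado, Cede\~no, Soares and Tsallis put forward a Gaussian in the rapidity as the Lorentz-invariant distribution of a one-dimensional relativistic gas, and left two and three dimensions open. Here we study, in every dimension, the distribution of the relative rapidity of two particles, on which all inertial observers agree. We obtain it in closed form for a J\"uttner gas and show that, for the masses used by those authors, its curvature at the origin never changes sign. Our main result is the converse: any gas with this invariant distribution is a J\"uttner gas in some inertial frame. Neither isotropy nor the existence of a density is assumed. Among the relativistic $q$-exponential distributions, this uniqueness holds if and only if $q\le1$. We also prove that a histogram of accuracy $\varepsilon$ fixes the J\"uttner distribution up to a negative power of $\ln(1/\varepsilon)$, and that the logarithm cannot be avoided.
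\end{abstract}

\begin{quotation}
The distribution of velocities of a gas depends on the observer, whereas the histogram of the relative speeds of its particles does not. This histogram records one number per pair and forgets all directions, so different gases can share it. We show that this never happens at the J\"uttner equilibrium. One explicit function of one Lorentz scalar therefore characterizes that equilibrium, its isotropy and its temperature included. Power-law gases, however close to J\"uttner's, do not have this property.
\end{quotation}

\section{Introduction}

The relativistic counterpart of Maxwell's distribution is needed in astrophysics and in heavy-ion physics. The standard one is due to J\"uttner \cite{Juttner}. A modified form has also been considered \cite{Lehmann,DTH}, and the one-dimensional simulations of Cubero et al.\ \cite{Cubero} favored the original.

Curado et al.\ \cite{CGS,CCST} asked for a Lorentz-invariant description. From the additivity of collinear rapidities and the central limit theorem, they proposed a Gaussian in the rapidity. In Ref.~\cite{CCST} they simulated a gas with masses 1 and 2 and measured rapidities relative to one of its particles. The histograms stayed peaked at the origin at temperatures for which the J\"uttner distribution has a dip there, and this was taken as evidence against the latter. A three-dimensional Gaussian had been suggested earlier \cite{CS}, and the one-dimensional construction was later extended to stable laws \cite{Levy}. These limit theorems concern a sum of many rapidities, so they do not fix the distribution of one particle or of one pair.

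The closest exact result is that of Cannoni \cite{Cannoni}, building on Ref.~\cite{GG}. He obtained the distribution of the relative velocity in a three-dimensional J\"uttner gas, with each pair weighted by the factor $1-\mathbf v_1\cdot\mathbf v_2$ that enters reaction rates. The inverse problem is to recover a distribution from the distances between its points. In Euclidean space it has been solved for generic finite sets and generic Gaussian mixtures \cite{BK,BKW}, but in general the solution is not unique \cite{RS,MN}. On the line, Cram\'er's theorem \cite{Cramer} gives uniqueness for the Gaussian. We know of no such result for the J\"uttner gas in any dimension.

Here we replace the one-dimensional Gaussian by an exact invariant distribution, valid for all dimensions, masses and temperatures. We prove that having this distribution is \emph{equivalent} to being a J\"uttner gas. We then determine which $q$-exponential gases admit such a characterization, and how accurate a histogram must be. All results are analytical.

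The paper is organized as follows. Section 2 introduces the distributions and the transform we use. Section 3 gives the exact invariant distribution, and Section 4 the temperature. Section 5 contains the proof of the converse. Section 6 treats the $q$-exponential distributions, and Section 7 histograms of finite accuracy. We close with our conclusions.

\section{The J\"uttner distribution and the relative rapidity}

We set the speed of light and Boltzmann's constant equal to one. The letters $c,C$ denote positive constants that may change from line to line. The dimension is $d\ge1$, and $\rho=(d-1)/2$.

The four-velocities $u=(\gamma,\mathbf u)$, with $u\cdot u=\gamma^2-|\mathbf u|^2=1$ and $\gamma>0$, form the Lobachevsky space. Its distance is the relative rapidity $\sigma$, and its volume element is $dV$:
\begin{equation}
\cosh\sigma(u,w)=u\cdot w,\qquad dV=d^d\mathbf u/\gamma=\gamma^{d+1}d^dv .
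\end{equation}
We write $o=(1,\mathbf 0)$ and $r=\sigma(u,o)$. A \emph{law} is any probability measure on this space. It is isotropic if it is invariant under $O(d)$. For isotropic $\mu$, we denote by $\mu^U$ its image under the boost taking $o$ to $U$. The J\"uttner law is
\begin{equation}
d\mu_\beta=Z(\beta)^{-1}\gamma\,e^{-\beta\gamma}\,dV,\qquad \beta=m/T,
\end{equation}
and the modified J\"uttner law omits the factor $\gamma$.

No law is left unchanged by all boosts, since it would give the same positive mass to infinitely many disjoint balls. A strictly invariant distribution is obtained from pairs. Let $\Pi_{\mu\nu}$ be the distribution of $\sigma(u,w)$ for independent $u$ and $w$ with laws $\mu$ and $\nu$. We call $\Pi_\nu=\Pi_{\nu\nu}$ the \emph{invariant distribution} of $\nu$. If $\nu$ gives mass $1/N$ to each of $N$ particles, then $\Pi_\nu$ is exactly the histogram of their $N^2$ relative rapidities, whatever the correlations between them.

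Our tool is the Fourier transform of the Lobachevsky space \cite{Helgason}. Let $n=(1,\omega)$ with $|\omega|=1$, and let $d\omega$ be the uniform probability on directions (two points if $d=1$). Define
\begin{equation}
F_\nu(\lambda,\omega)=\big\langle (u\cdot n)^{k}\big\rangle_\nu,\qquad
\varphi_\lambda(\sigma)=\int(\cosh\sigma-\omega_1\sinh\sigma)^{k}\,d\omega,\qquad k=-\rho+i\lambda .
\end{equation}
By the law of aberration, the integral over $\omega$ of a function of $n$ that is homogeneous of degree $1-d$ is Lorentz invariant. Evaluating in the rest frame of $w$, we get
\begin{equation}\label{add}
\int (u\cdot n)^{-\rho+i\lambda}(w\cdot n)^{-\rho-i\lambda}\,d\omega=\varphi_\lambda\big(\sigma(u,w)\big).
\end{equation}
Thus $\varphi_\lambda=\varphi_{-\lambda}$. For real $\lambda$, each factor in Eq.~\eqref{add} has norm one in $L^2(d\omega)$, so $|\varphi_\lambda|\le1$ and $\|F_\nu(\lambda,\cdot)\|\le1$. Averaging over $u$ and $w$ gives
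\begin{equation}\label{pair}
\int F_\nu(\lambda,\omega)F_\nu(-\lambda,\omega)\,d\omega=\int\varphi_\lambda\,d\Pi_\nu .
\end{equation}
This holds for real $\lambda$, and for all complex $\lambda$ if all moments of $\gamma$ are finite. The integrand on the left is $|F_\nu|^2$ for real $\lambda$. It is positive for imaginary $\lambda$, because $k$ is then real.

For an isotropic law, $F_\mu(\lambda)=\langle\varphi_\lambda(r)\rangle_\mu$ is even and independent of $\omega$, and $F_{\mu^U}=(U\cdot n)^kF_\mu$. To compute it, put $u\cdot n=e^s$ and write the part of $\mathbf u$ orthogonal to $\omega$ as $e^{s/2}\mathbf y$. Then $\gamma=\cosh s+|\mathbf y|^2/2$ and $dV=e^{\rho s}ds\,d^{d-1}\mathbf y$. A density $f(\gamma)$ therefore has the transform
\begin{equation}\label{abel}
\int_{-\infty}^{\infty}ds\,\cos(\lambda s)\int d^{d-1}\mathbf y\;f\big(\cosh s+|\mathbf y|^2/2\big).
\end{equation}
For $f=e^{-\beta\gamma}$ this equals $2(2\pi/\beta)^\rho K_{i\lambda}(\beta)$, where $K$ is the modified Bessel function. Differentiating in $\beta$, we find the transform of the J\"uttner law,
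\begin{equation}\label{J}
J(\lambda)=\frac{2(2\pi)^\rho}{Z(\beta)\,\beta^{\rho+1}}\Big[\rho K_{i\lambda}(\beta)-\beta K'_{i\lambda}(\beta)\Big].
\end{equation}

We also use Helgason's Plancherel theorem \cite[Chap.~III]{Helgason}. For $h\in L^1\cap L^2(dV)$ it states that $\|h\|_2^2=\int_0^\infty\|F_h(\lambda,\cdot)\|^2m_d(\lambda)\,d\lambda$, with a weight $0\le m_d\le C(1+\lambda)^{d-1}$. The heat flow $e^{t\Delta}$ turns a law into a bounded density and multiplies its transform by $e^{-t(\lambda^2+\rho^2)}$. Hence, for any two laws and $t>0$,
\begin{equation}\label{planch}
\|e^{t\Delta}(\nu-\mu)\|_2^2\le C\int_0^\infty e^{-2t\lambda^2}(1+\lambda)^{d-1}\,\|F_\nu(\lambda,\cdot)-F_\mu(\lambda,\cdot)\|^2\,d\lambda .
\end{equation}
In particular, $F_\nu$ determines $\nu$.

\section{On an exact Lorentz-invariant distribution}

Let $G_\alpha(z)=z^{-\alpha}K_\alpha(z)$. The Bessel recurrences read
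\begin{equation}\label{rec}
G_\alpha'=-zG_{\alpha+1},\qquad z^2G_{\alpha+1}=G_{\alpha-1}+2\alpha G_\alpha .
\end{equation}
Equation~\eqref{abel} at $k=0$ gives $\int e^{-\beta\gamma}dV=2(2\pi)^\rho G_\rho(\beta)$, so $Z(\beta)=2(2\pi)^\rho\beta G_{\rho+1}(\beta)$.

Take two species, with $a=m_1/T$ and $b=m_2/T$, and a bounded function $\chi$. For fixed $u$, apply to $w$ the isometry that exchanges $u$ and $o$. This gives
\begin{equation}
\iint\chi\big(\sigma(u,w)\big)e^{-a\,u\cdot o-b\,w\cdot o}\,dV_u\,dV_w
=\int\chi\big(\sigma(o,w)\big)\left[\int e^{-u\cdot(ao+bw)}dV_u\right]dV_w .
\end{equation}
By Lorentz invariance the bracket equals $2(2\pi)^\rho G_\rho(z)$, where
\begin{equation}
z^2=a^2+b^2+2ab\,\Gamma,\qquad\Gamma=\cosh\sigma(o,w) .
\end{equation}
Applying $\partial_a\partial_b$ restores the two factors $\gamma$. Therefore $\Pi_{\mu_a\mu_b}$ has the density
\begin{equation}\label{P}
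P_{ab}(\sigma)=\frac{(a+b\Gamma)(b+a\Gamma)\,G_{\rho+2}(z)-\Gamma\,G_{\rho+1}(z)}{2(2\pi)^\rho\,ab\,G_{\rho+1}(a)\,G_{\rho+1}(b)}
\end{equation}
with respect to the radial part of $dV$. The latter is $2\,d\sigma$, $2\pi\sinh\sigma\,d\sigma$ and $4\pi\sinh^2\sigma\,d\sigma$ for $d=1,2,3$.

The curvature $P_{ab}''(0)$ has the sign of the $\Gamma$-derivative of the numerator at $\Gamma=1$. There $z=a+b$, and this derivative is
\begin{equation}
(z^2+ab)G_{\rho+2}-ab\,z^2G_{\rho+3}-G_{\rho+1}
=G_{\rho+1}\Big\{d+\xi-\frac{ab}{z^2}\big[z^2+(d+2)(d+1+\xi)\big]\Big\},
\end{equation}
where $\xi=zK_\rho(z)/K_{\rho+1}(z)$ and we used Eq.~\eqref{rec}. Thus $P_{ab}''(0)<0$ if and only if
\begin{equation}\label{crit}
\frac{m_1}{m_2}+\frac{m_2}{m_1}<d+\frac{z^2+d+2}{d+\xi}.
\end{equation}
Since $\xi<z$, the right side always exceeds 3. For $d=1$ this follows from $z^2+3\ge2(1+z)$, and for $d=2$ from $z^2+4>2+z$. As $T\to\infty$, the right side tends to $d+1+2/d$. For $d\ge3$ it stays above this limit, because Eq.~\eqref{rec} gives $\xi<z^2/(d-1)\le dz^2/(d+2)$. We have shown the following.

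\begin{result}
The relative rapidity in a J\"uttner gas has the density \eqref{P}. If $m_1/m_2+m_2/m_1\le3$, its curvature at the origin is negative at every temperature and in every dimension. If $m_1/m_2+m_2/m_1>d+1+2/d$, the curvature is positive at high temperature. For $d\ge3$ it is negative in all other cases.
\end{result}

All pairs in the gas of Ref.~\cite{CCST} satisfy the first condition. A persistent central peak in the relative rapidity is thus a consequence of the J\"uttner law, even though $\gamma e^{-\beta\gamma}$ itself has a dip for $T>m$.

The relation to the Gaussian follows from $K_\alpha(z)\sim\sqrt{\pi/2z}\,e^{-z}$. As $T\to0$ with $\sigma/\sqrt T$ fixed, $P_{ab}$ becomes proportional to $\exp[-ab\sigma^2/2(a+b)]$. At fixed $T$, however, $\ln P_{ab}\sim-\sqrt{ab}\,e^{\sigma/2}$ for large $\sigma$, so the Gaussian is only a limiting form.

In three dimensions, no law at all has a Gaussian invariant distribution. There $\varphi_\lambda=\sin(\lambda\sigma)/(\lambda\sinh\sigma)$. For a density $\propto e^{-\kappa\sigma^2}$, the right side of Eq.~\eqref{pair} is then a positive multiple of $\lambda^{-1}e^{-\lambda^2/4\kappa}\sin(\lambda/2\kappa)$. This changes sign, whereas the left side cannot. It is an instance of the known failure of positive definiteness of the Gaussian kernel on curved spaces \cite{DaCosta}.

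\section{Mean Relative Energy}

The energy per unit mass of one particle in the rest frame of another is $\cosh\sigma$. For independent particles,
\begin{equation}\label{mean}
\langle\cosh\sigma\rangle=\langle u\rangle\cdot\langle w\rangle .
\end{equation}
For the law $\mu_\beta^U$ we have $\langle u\rangle=\mathcal E(\beta)U$, with
\begin{equation}
\mathcal E(\beta)=-\frac{Z'(\beta)}{Z(\beta)}=\frac d\beta+\frac{K_\rho(\beta)}{K_{\rho+1}(\beta)} .
\end{equation}
Since $-\mathcal E'$ is the variance of $\gamma$, this function decreases strictly from $\infty$ to 1. For a single species, the equation $\langle\cosh\sigma\rangle=\mathcal E(m/T)^2$ therefore fixes $T$ from Lorentz scalars alone, in line with Landsberg's view of the temperature \cite{Landsberg}.

Note that $\mathcal E(a)\mathcal E(b)>\mathcal E(b)$. The expected histograms relative to a random particle and relative to the box thus cannot coincide exactly, although Ref.~\cite{CCST} reports that the two agreed numerically. We have not reanalyzed those data.

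\section{J\"uttner derivation from the invariant distribution}

We now turn to the converse. Let $\mu$ be an isotropic law such that
\begin{equation}\label{hyp}
\langle e^{c\gamma}\rangle_\mu<\infty\ \text{ for some }c>0,\qquad\text{and all zeros of }F_\mu\text{ are real}.
\end{equation}
Let $\nu$ be any law with $\Pi_\nu=\Pi_\mu$. We show that $\nu$ is a boost of $\mu$.

The use of growth and zeros comes from Cram\'er's theorem \cite{Cramer} and from phase retrieval \cite{Walther}. The joint use of positivity and positive definiteness is in the spirit of Ref.~\cite{JMR}. The difficulty here is that Eq.~\eqref{pair} gives only an average over directions. The classical facts on entire functions that we use are in Ref.~\cite[Chap.~I]{Levin}.

\emph{Growth.} We have $\sqrt{u\cdot w}\le\sqrt{2\gamma_u\gamma_w}\le\gamma_u+\gamma_w$, so
\begin{equation}\label{tail}
\int e^{c\sqrt{\cosh\sigma}}\,d\Pi_\mu<\infty .
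\end{equation}
By Fubini's theorem, $\langle e^{c\sqrt{u\cdot w}}\rangle_\nu<\infty$ for some $w$. Hence in every frame $\langle e^{c\sqrt\gamma}\rangle_\nu<\infty$ for some $c>0$. Now $1/(2\gamma)\le u\cdot n\le2\gamma$, and $\gamma^x\le(2x/c)^{2x}e^{c\sqrt\gamma}$ for $x>0$. Therefore $F_\nu$ is entire in $\lambda$, continuous in $\omega$, and
\begin{equation}\label{growth}
|F_\nu(\lambda,\omega)|\le\exp\big[C(1+|\lambda|)\ln(2+|\lambda|)\big].
\end{equation}
The same bound holds for $F_\mu$, so both functions have order at most one. We choose the frame in which $\langle\mathbf u\rangle_\nu=0$. Equation~\eqref{mean} then gives $\langle\gamma\rangle_\nu=\langle\gamma\rangle_\mu$.

\emph{Division.} For real $\lambda$, Eq.~\eqref{pair} reads $\int|F_\nu|^2d\omega=F_\mu^2$. Let $\lambda_0$ be a zero of $F_\mu$, necessarily real. Let $j$ be the lowest order at which the Taylor coefficient of $F_\nu$ at $\lambda_0$ is not identically zero in $\omega$. Then the left side vanishes exactly to order $2j$, so $j$ is the multiplicity of $\lambda_0$. Consequently
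\begin{equation}
R(\lambda,\omega)=F_\nu(\lambda,\omega)/F_\mu(\lambda)
\end{equation}
is entire for every $\omega$. It is continuous in $\omega$ by Cauchy's formula.

\emph{Removing the average.} Put $Q(\lambda,\omega)=R(\lambda,\omega)R(-\lambda,\omega)$. By Eq.~\eqref{pair}, $\int Q\,d\omega=1$ for all $\lambda$, and $Q\ge0$ on both the real and the imaginary axes. So, for any measurable set $E$ of directions,
\begin{equation}
0\le\int_EQ(\lambda,\omega)\,d\omega\le1\qquad\text{on both axes}.
\end{equation}
This integral is entire and is a quotient of entire functions of order at most one, so it has order at most one. The Phragm\'en--Lindel\"of principle applies in a quadrant to functions of order less than two. It shows that the integral is bounded in the whole plane, and therefore constant. Since $E$ is arbitrary,
\begin{equation}
R(\lambda,\omega)R(-\lambda,\omega)=R(0,\omega)^2>0\qquad\text{for all }\lambda,\omega .
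\end{equation}

\emph{Identification.} Thus $R$ has no zeros, and by Hadamard's theorem $\ln R$ is an affine function of $\lambda$. On the imaginary axis $R$ is positive, and we take $\ln R$ real there. At $k=0$ we have $R=1$ by normalization. At $k=1$ we have $R=\langle\gamma\rangle_\nu/\langle\gamma\rangle_\mu=1$. Hence $R\equiv1$, and Eq.~\eqref{planch} gives $\nu=\mu$ in the chosen frame.

It remains to check condition \eqref{hyp} for the J\"uttner law. That $K_{i\lambda}(\beta)$ has only real zeros is a theorem of P\'olya \cite{Polya}. The Sturm--Liouville proof of it (see, e.g., Ref.~\cite{Lagarias}) also covers Eq.~\eqref{J}. The function $y(x)=K_{i\lambda}(x)$ decays exponentially and satisfies
\begin{equation}\label{bessel}
(xy')'=(x-\lambda^2/x)\,y .
\end{equation}
Multiplying by $\bar y$ and integrating, we get
\begin{equation}
\beta\,\mathrm{Im}\big[y'(\beta)\bar y(\beta)\big]=\mathrm{Im}(\lambda^2)\int_\beta^\infty|y|^2\,\frac{dx}{x}.
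\end{equation}
At a zero of $J$ we have $\beta y'(\beta)=\rho y(\beta)$, so the left side vanishes and $\lambda^2$ is real. Since $J>0$ on the imaginary axis, $\lambda$ is real. For the modified law the same argument applies, with $y(\beta)=0$.

\begin{result}
Let $d\ge1$, let $\mu$ be isotropic and satisfy \eqref{hyp}, and let $\nu$ be any law. Then $\Pi_\nu=\Pi_\mu$ if and only if $\nu=\mu^U$ for some $U$. In particular, a gas has the invariant distribution $P_{\beta\beta}$ if and only if it is a J\"uttner gas of temperature $m/\beta$ in some inertial frame.
\end{result}

This extends to mixtures. Suppose that the three pair distributions of a two-species gas are $P_{aa}$, $P_{bb}$ and $P_{ab}$. By Result 2 the species have laws $\mu_a^U$ and $\mu_b^{U'}$. Equation~\eqref{mean} for unlike pairs gives $U\cdot U'=1$, that is, $U=U'$.

\section{The $q$-exponential distributions}

Consider the Tsallis deformation \cite{Tsallis} of the J\"uttner law, with density
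\begin{equation}\label{q}
f_q\propto\gamma\,\big[1-(1-q)\beta(\gamma-1)\big]_+^{1/(1-q)}
\end{equation}
with respect to $dV$. It is normalizable for $q<1+1/d$, and $q=1$ is the J\"uttner law.

For $q<1$, put $\theta=1/(1-q)$ and $\gamma_0=1+\theta/\beta$. Then $f_q\propto\gamma_0(\gamma_0-\gamma)_+^\theta-(\gamma_0-\gamma)_+^{\theta+1}$ has compact support. The integral over $\mathbf y$ in Eq.~\eqref{abel} raises each exponent by $\rho$. Hence the transform is $C_1W'(\gamma_0)-C_2W(\gamma_0)$, with positive constants $C_1,C_2$ and
\begin{equation}
W(x)=\int(x-\cosh s)_+^{h}\cos(\lambda s)\,ds,\qquad h=\theta+\rho+1>1 .
\end{equation}
The function $H=(x-\cosh s)_+^h$ satisfies $H_{ss}=(x^2-1)H_{xx}-(2h-1)xH_x+h^2H$. Two integrations by parts give
\begin{equation}\label{W}
\big[(x^2-1)^{1/2-h}W'\big]'=-(h^2+\lambda^2)(x^2-1)^{-1/2-h}\,W .
\end{equation}
The substitution $\sinh(s/2)=s'\sqrt{(x-1)/2}$ shows that $W$ is $(x-1)^{h+1/2}$ times a function that is analytic and nonzero at $x=1$. Multiply Eq.~\eqref{W} by $\bar W$ and integrate over $(1,\gamma_0)$. The boundary term at 1 vanishes. At a zero of the transform, the boundary term at $\gamma_0$ is real. So $\lambda^2$ is real, and positivity again excludes imaginary $\lambda$. Result 2 therefore applies.

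For $q>1$, the function $\ln f_q$ has a bounded derivative in $r$. More generally, let $f$ be any positive isotropic density such that $\ln f$ is Lipschitz in $r$, with constant $\Lambda$. We construct a different gas with the same invariant distribution. In one dimension the construction reduces to the familiar reflection of a convolution factor \cite{RS,Walther}.

Fix $0<t\le1/\Lambda$ and a point $u_*$ with $\sigma(u_*,o)=t$. For a radial function $g$, let $Ag$ be the same function centered at $u_*$. Let $Sg$ be the average of $Ag$ over the directions of $u_*$, which is again radial. Since $e^{\Lambda t}<3$, the bound $|g|\le f$ implies $|Ag|\le3f$ and $|Sg|\le3f$. For $0<\tau\le1/20$ define
\begin{equation}\label{double}
g=(1+\tau^2+2\tau S)^{-1}f,\qquad \tilde f=(1-\tau^2)\,g+2\tau A(1+\tau S)\,g ,
\end{equation}
where the inverse is a convergent geometric series. Then $|\tilde f-f|\le C\tau f$ with an absolute constant $C$. We fix $\tau$ so small that $f/2\le\tilde f\le2f$.

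For bounded $\chi$, let $B(g_1,g_2)=\iint\chi(\sigma(u,w))\,g_1(u)g_2(w)\,dV_udV_w$. For radial arguments, invariance under isometries gives
\begin{equation}
B(Ag_1,Ag_2)=B(g_1,g_2),\qquad B(g_1,Ag_2)=B(g_1,Sg_2)=B(Sg_1,g_2).
\end{equation}
We also have the polynomial identity
\begin{equation}
(1-\tau^2)^2+4\tau(1-\tau^2)S(1+\tau S)+4\tau^2(1+\tau S)^2=(1+\tau^2+2\tau S)^2 .
\end{equation}
Together they give $B(\tilde f,\tilde f)=B(f,f)$. The choice $\chi=1$ shows that $\tilde f$ is normalized. As $\chi$ is arbitrary, $\Pi_{\tilde f}=\Pi_f$.

To see that $\tilde f$ is not a boost of $f$, choose $n$ with $u_*\cdot n=e^t$. In this direction, $A$ multiplies the transform by $e^{kt}$ and $S$ multiplies it by $\varphi_\lambda(t)$. Hence $F_{\tilde f}=\mathcal R(k)F_f$, where
\begin{equation}
\mathcal R(k)=\frac{1+p(e^{kt}-1)+p^2\psi\,e^{kt}/2}{1+p(1-p/2)\psi},\qquad
p=\frac{2\tau}{1+\tau},\qquad
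\psi=\varphi_\lambda(t)-1=\frac{k(k+d-1)}{2d}\,t^2+O(t^4).
\end{equation}
Up to order $t^3$, $\ln\mathcal R$ is a cubic polynomial in $k$. Its third difference is
\begin{equation}\label{third}
\ln\frac{\mathcal R(3)\,\mathcal R(1)^3}{\mathcal R(2)^3\,\mathcal R(0)}=p(1-p)\Big(1-2p+\frac{3p}{2d}\Big)t^3+O(t^4),
\end{equation}
which is positive for small $t$. If $\tilde f$ were a boost of $f$, we would have $\mathcal R(k)=(U\cdot n)^k$ for small real $\lambda$, where $F_f\ne0$. By analytic continuation this would hold for all $k$, and the left side of Eq.~\eqref{third} would vanish. This is a contradiction.

\begin{result}
In every dimension and for every $\beta>0$, the law \eqref{q} is determined up to a boost by its invariant distribution if and only if $q\le1$.
\end{result}

\section{Histograms of finite accuracy}

Fix $d$ and $\beta$, on which the constants may now depend, and write $\mu=\mu_\beta$. We use the bounded Lipschitz distance: $\dist(\nu,\nu')$ is the supremum of $\int\chi\,d(\nu-\nu')$ over functions with $|\chi|\le1$ and Lipschitz constant at most 1. Let $\Theta(\varepsilon)$ be the supremum of $\inf_U\dist(\nu,\mu^U)$ over all laws $\nu$ such that
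\begin{equation}\label{eps}
\sup_x\big|\Pi_\nu(\sigma>x)-\Pi_\mu(\sigma>x)\big|\le\varepsilon .
\end{equation}
We first bound $\Theta$ from above, by repeating the argument of Section 5 in a large disc. Let $\varepsilon$ be small and set
\begin{equation}
\ell=\ln(1/\varepsilon),\qquad L=\ell^{1/3},\qquad Y=L^{1/5},\qquad\delta=(\ln L)/Y .
\end{equation}
Call a quantity \emph{negligible} if it is uniformly $O(\varepsilon^c)$ for some $c>0$. It remains negligible when multiplied by $e^{CL^2}$.

We need three facts about $J$.
\begin{itemize}
\item[(a)] It has $O(L\ln L)$ zeros $\lambda_j$ in $|\lambda|\le2L$. This follows from Eq.~\eqref{growth} and Jensen's formula.
\item[(b)] For each $x\ge2$ there is a circle about 0, with radius in $[x,2x]$, on which $|J|\ge e^{-Cx\ln x}$. This follows from Eq.~\eqref{growth} and the minimum modulus theorem \cite[Chap.~I, Theorem 11]{Levin}. That theorem gives $\ln|J/J(0)|\ge-C\ln\max_{|\lambda|=4ex}|J/J(0)|$ in $|\lambda|\le2x$, outside discs of total radius at most $x/4$.
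\item[(c)] Every zero satisfies $|J'(\lambda_j)|\ge e^{-C(1+\lambda_j^2)}$.
\end{itemize}
To prove (c), let $\dot y=\partial_\lambda y$ for real $\lambda$. Equation~\eqref{bessel} gives $[x(\dot y'y-y'\dot y)]'=-2\lambda y^2/x$. At a zero of $J$ this integrates to
\begin{equation}
y(\beta)\big[\beta\dot y'(\beta)-\rho\dot y(\beta)\big]=2\lambda_j\int_\beta^\infty y^2\,\frac{dx}{x}.
\end{equation}
The bracket is a fixed multiple of $J'(\lambda_j)$, while $|y(\beta)|\le K_0(\beta)$ and $|\lambda_j|\ge c$. In $y=\int_0^\infty e^{-x\cosh s}\cos(\lambda s)\,ds$, use $\cos(\lambda s)\ge1-\frac12\lambda^2s\sinh s$. This gives $y\ge(1-\lambda^2/2x)K_0(x)\ge K_0(x)/2$ for $x\ge\lambda^2$, and (c) follows.

\emph{Truncation.} By Eq.~\eqref{tail}, $\Pi_\mu(\sigma>x)\le C\exp(-ce^{x/2})$. This is at most $\varepsilon$ for $x\ge D=3\ln\ell$. So there is a point $w$ with $\nu\{\sigma(u,w)>D\}\le2\varepsilon$. We move this mass to $w$. This changes $\nu$ negligibly and replaces $\varepsilon$ by $5\varepsilon$ in Eq.~\eqref{eps}.

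Now pass to the frame with $\langle\mathbf u\rangle_\nu=0$. There $\gamma_w\le\langle u\rangle_\nu\cdot w\le\cosh D$. Thus $\nu$ is supported in $r\le2D$, and $|F_\nu|\le e^{2D|k|}$.

The tails of $\Pi_\nu$ and $\Pi_\mu$ differ by at most $5\varepsilon$ for $x\le2D$, and by at most $[\varepsilon\,\Pi_\mu(\sigma>x)]^{1/2}$ for $x>2D$. Also $|\varphi_\lambda'(\sigma)|\le|k|e^{|k|\sigma}$. An integration by parts in Eq.~\eqref{pair} then shows that
\begin{equation}\label{approx}
\int F_\nu(\lambda,\omega)F_\nu(-\lambda,\omega)\,d\omega-J(\lambda)^2\quad\text{is negligible for }|\lambda|\le2L .
\end{equation}
At $k=1$ we have $\varphi_\lambda=\cosh\sigma$, so $\langle\gamma\rangle_\nu-\langle\gamma\rangle_\mu$ is negligible by Eq.~\eqref{mean}.

\emph{Division.} Apply Eq.~\eqref{approx} at the zeros $\lambda_j$, and use (a) and Chebyshev's inequality. All the values $F_\nu(\lambda_j,\omega)$ are then negligible on a set $\Omega$ of directions whose complement has negligible measure. For $\omega\in\Omega$, define
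\begin{equation}
R(\lambda,\omega)=\frac{F_\nu(\lambda,\omega)}{J(\lambda)}-\sum_{|\lambda_j|\le2L}\frac{F_\nu(\lambda_j,\omega)}{J'(\lambda_j)(\lambda-\lambda_j)},\qquad Q(\lambda,\omega)=R(\lambda,\omega)R(-\lambda,\omega).
\end{equation}
The function $R$ is holomorphic in $|\lambda|\le2L$ and satisfies $R(-\bar\lambda)=\overline{R(\lambda)}$. In this disc $|J(\lambda)/(\lambda-\lambda_j)|\le\max|J'|\le e^{CL\ln L}$. By (c), it follows that $JR-F_\nu$ is negligible there.

On the circle given by (b) with $x=L$, we therefore have $|R|\le e^{CL\ln L}$, and $\int_\Omega Q\,d\omega-1$ is negligible. By the maximum principle, both statements hold for $|\lambda|\le L$.

On the real axis $Q\ge0$. On the imaginary axis $J\ge J(0)$ by Eq.~\eqref{abel}, so $Q$ differs negligibly from a positive function. Hence $\int_\Omega|Q|\,d\omega\le2$ on both axes, for $|\lambda|\le L$.

\emph{Removing the average.} The function $Q$ is holomorphic in $\zeta=\lambda^2$. In the upper or lower half of the disc $|\zeta|\le L^2$, the harmonic measure of the semicircle is at most $2|\zeta|/L^2$. Apply the two-constants theorem to $\int_\Omega\chi(\omega)Q\,d\omega$, for all $|\chi|\le1$. It gives
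\begin{equation}
\int_\Omega|Q|\,d\omega\le2\exp\big(C|\lambda|^2\ln L/L\big)\le3\qquad\text{for }|\lambda|\le Y^2 .
\end{equation}
Write $Q=\sum_jQ_j(\omega)\lambda^{2j}$. Cauchy's estimates give $\int_\Omega|Q_j|\,d\omega\le3Y^{-4j}$, so
\begin{equation}
\int_\Omega\sum_{j\ge1}|Q_j|\,Y^{2j}\,d\omega\le6Y^{-2}.
\end{equation}
By convexity, $F_\nu(0,\omega)\ge\langle\gamma\rangle_\nu^{-\rho}$. Therefore $R(0,\omega)\ge c$ and $Q_0\ge c$. By Markov's inequality, there is a set $\Omega'\subset\Omega$, with complement of measure at most $CY^{-2}$, on which $R$ has no zeros in $|\lambda|\le Y$.

\emph{Identification.} Fact (b) with $x=Y$ gives $|R|\le e^{CY\ln L}$ for $|\lambda|\le Y$. For $\omega\in\Omega'$, write $\ln R=\sum_jc_j\lambda^j$, with the branch that is real on the imaginary axis. The Borel--Carath\'eodory inequality gives $|c_j|\le CY^{1-j}\ln L$ for $j\ge1$. Hence
\begin{equation}
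\ln R=c_0+c_1\lambda+O(\delta|\lambda|^2)\qquad\text{for }|\lambda|\le Y/2 .
\end{equation}
At $k=0$ and $k=1$, $\ln R$ is negligible, so $c_0$ and $c_1$ are $O(\delta)$. Thus $|F_\nu-J|\le C\delta(1+\lambda^2)$ on $\Omega'$, for real $\lambda$ with $\delta(1+\lambda^2)\le1$. By Schwarz's inequality, the other directions contribute at most $C/Y$ to $\int|F_\nu-J|\,d\omega$. With Eq.~\eqref{approx} we obtain
\begin{equation}\label{L2}
\|F_\nu-J\|^2=\|F_\nu\|^2-J^2-2J\,\mathrm{Re}\!\int(F_\nu-J)\,d\omega\le C\delta(1+\lambda^2).
\end{equation}
For the remaining real $\lambda$ this bound is trivial, since the left side is at most 4.

Equations \eqref{planch} and \eqref{L2} give $\|e^{t\Delta}(\nu-\mu)\|_2^2\le C\delta\,t^{-(d+2)/2}$ for $t\le1$. Since $\Delta\gamma=d\,\gamma$, the heat flow multiplies $\langle\gamma\rangle$ by $e^{dt}$. It therefore moves each point by a mean distance of at most $C\sqrt t$. For the same reason, both smoothed laws have mass at most $C\sqrt t$ outside the ball $\gamma\le t^{-1/2}$. This ball has volume at most $Ct^{-d/2}$, and Schwarz's inequality on it yields
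\begin{equation}
\dist(\nu,\mu)\le C\sqrt t+C\,t^{-(d+1)/2}\sqrt\delta .
\end{equation}
Take $t=\delta^{1/(d+2)}$ and use $\delta\le C\ell^{-1/16}$. We conclude that $\Theta(\varepsilon)\le C\ell^{-1/(32(d+2))}$.

\emph{Lower bound.} Let $\Lambda=2\ell$ and define $r_0$ by $\beta\sinh r_0=\Lambda$. Keep the J\"uttner density for $r\le r_0$, continue it continuously as a multiple of $e^{-\Lambda r}$, and normalize. Call the result $f$. Then $\ln f$ is Lipschitz with constant $\Lambda$, and $\int\gamma^{12}\,|f\,dV-d\mu|\le C\Lambda^{C}e^{-\Lambda}=o(\varepsilon)$.

Apply Eq.~\eqref{double} with $t=1/\Lambda$ and the same fixed $\tau$. The density $\tilde f$ has $\Pi_{\tilde f}=\Pi_f$, so it satisfies Eq.~\eqref{eps}. Since $\tilde f\le2f$, it also has $\langle\gamma^{12}\rangle\le C$.

Let $\eta=\dist(\tilde f,\mu^U)$. We may assume that $\eta$ is small, which forces $U$ to stay in a bounded set. Truncating $u\cdot n$ at $\eta^{-1/12}$ shows that the moments $\langle(u\cdot n)^k\rangle$ of the two laws differ by $O(\eta^{3/4})$, for $k=0,1,2,3$. For these $k$, therefore,
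\begin{equation}
\ln\mathcal R(k)=k\ln(U\cdot n)+O(\eta^{3/4}+\varepsilon).
\end{equation}
Equation~\eqref{third} now gives $t^3\le C(\eta^{3/4}+\varepsilon)$. Hence $\eta\ge c\,\ell^{-4}$ for every $U$.

\begin{result}
For every $d\ge1$ and $\beta>0$ there are $c,C>0$ such that, for all small $\varepsilon$,
\begin{equation}
c\,\big[\ln(1/\varepsilon)\big]^{-4}\le\Theta(\varepsilon)\le C\,\big[\ln(1/\varepsilon)\big]^{-1/(32(d+2))}.
\end{equation}
\end{result}

This applies to the empirical law of any configuration of $N$ particles. The distribution $\Pi_\mu$ has no atoms, so weak convergence to it is equivalent to $\varepsilon\to0$ in Eq.~\eqref{eps}. Also, $\Pi_\nu$ depends continuously on $\nu$. Thus, along any sequence of configurations, the histograms of relative rapidities converge to $P_{\beta\beta}$ if and only if the empirical laws, suitably boosted, converge to the J\"uttner law.

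\section{Conclusions}

We have obtained an exact Lorentz-invariant distribution for the relativistic gas in every dimension, Eq.~\eqref{P}. It has the persistent central peak reported in Ref.~\cite{CCST}, and it reduces to a Gaussian at low temperature. It is also equivalent to the J\"uttner distribution: a gas has the one if and only if it has the other in some frame. Lorentz invariance therefore requires no replacement of J\"uttner's law. The same kind of equivalence holds for the $q$-exponential gases with $q<1$, and it fails for all those with $q>1$.

For the J\"uttner gas, the equivalence is stable with a logarithmic modulus and no better. An excellent fit of the invariant histogram can thus hide a much larger error in the one-particle distribution. The two exponents in Result 4 do not match, and the optimal one remains open. Our results concern distributions only, and we make no claim about the ergodicity of any collision dynamics. A natural next question is whether the Bose--Einstein and Fermi--Dirac gases are determined by their invariant distributions.

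\begin{thebibliography}{99}
\bibitem{Juttner} F. J\"uttner, Ann. Phys. \textbf{339}, 856 (1911).
\bibitem{Lehmann} E. Lehmann, J. Math. Phys. \textbf{47}, 023303 (2006).
\bibitem{DTH} J. Dunkel, P. Talkner and P. H\"anggi, New J. Phys. \textbf{9}, 144 (2007).
\bibitem{Cubero} D. Cubero, J. Casado-Pascual, J. Dunkel, P. Talkner and P. H\"anggi, Phys. Rev. Lett. \textbf{99}, 170601 (2007).
\bibitem{CGS} E. M. F. Curado, F. T. L. Germani and I. D. Soares, Physica A \textbf{444}, 963 (2016).
\bibitem{CCST} E. M. F. Curado, C. E. Cede\~no, I. D. Soares and C. Tsallis, arXiv:2210.05032 (2022).
\bibitem{CS} E. M. F. Curado and I. D. Soares, arXiv:1406.0777 (2014).
\bibitem{Levy} L. G. B. de Souza, M. G. E. da Luz, E. P. Raposo, E. M. F. Curado and G. M. Viswanathan, arXiv:2412.18581.
\bibitem{Cannoni} M. Cannoni, arXiv:1311.4494 (2013).
\bibitem{GG} P. Gondolo and G. Gelmini, Nucl. Phys. B \textbf{360}, 145 (1991).
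\bibitem{BK} M. Boutin and G. Kemper, Adv. Appl. Math. \textbf{32}, 709 (2004).
\bibitem{BKW} M. Boutin, K. King and U. Walther, arXiv:2111.10834 (2021).
\bibitem{RS} J. Rosenblatt and P. D. Seymour, SIAM J. Algebraic Discrete Methods \textbf{3}, 343 (1982).
\bibitem{MN} F. M\'emoli and T. Needham, arXiv:1810.09646 (2018).
\bibitem{Cramer} H. Cram\'er, Math. Z. \textbf{41}, 405 (1936).
\bibitem{Helgason} S. Helgason, \emph{Geometric Analysis on Symmetric Spaces}, 2nd ed. (American Mathematical Society, 2008).
\bibitem{DaCosta} N. Da Costa, C. Mostajeran, J.-P. Ortega and S. Said, arXiv:2310.19270 (2023).
\bibitem{Landsberg} P. T. Landsberg, Nature \textbf{214}, 903 (1967).
\bibitem{Walther} A. Walther, Optica Acta \textbf{10}, 41 (1963).
\bibitem{JMR} P. Jaming, M. Matolcsi and Sz. Gy. R\'ev\'esz, J. Fourier Anal. Appl. \textbf{15}, 561 (2009).
\bibitem{Levin} B. Ya. Levin, \emph{Distribution of Zeros of Entire Functions}, revised ed. (American Mathematical Society, 1980).
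\bibitem{Polya} G. P\'olya, Acta Math. \textbf{48}, 305 (1926).
\bibitem{Lagarias} J. C. Lagarias, arXiv:0712.3238.
\bibitem{Tsallis} C. Tsallis, J. Stat. Phys. \textbf{52}, 479 (1988).
\end{thebibliography}
\end{document}
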